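# A short proof of the bounds for the secretary problem with uncertain offer acceptance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perez-Salazar, Singh and Toriello studied the secretary problem in which each offer is accepted with probability $p$. They showed that the optimal robust ratio is asymptotically $p^{p/(1-p)}$ for $p\ge p^*\approx0.594$, and they bounded it for smaller $p$. We give a short, self-contained proof of these results. The lower bounds follow from one induction and Jensen's inequality. The upper bound $0.745\ldots$ follows from a union bound. The method also proves their conjecture that the ratio tends to $0.745\ldots$ as $p\to0$.

## 1. The problem and the results

Candidates $1,\dots,n$, named by rank with $1$ the best, arrive in uniformly random order. At step $j$ we see the *partial rank* $r_j$ of the current candidate among the first $j$. She is a *record* if $r_j=1$. We either pass or make an offer. Each offer is accepted independently with probability $p\in(0,1]$, and an acceptance ends the process. Policies may be randomized and may use the whole history.

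Let $H$ be the rank hired, with $H=\infty$ if nobody is hired. The *robust ratio* of a policy is

$$\min_{1\le k\le n}\frac{\mathbb P(H\le k)}{1-(1-p)^k},$$

and $\gamma_n(p)$ is its supremum over policies.

A policy for $n+1$ candidates can be run on $n$ candidates: insert a fictitious worst candidate at a uniformly random position, simulate her answer, and quit if she is hired. This preserves $\mathbb P(H\le k)$ for $k\le n$. Hence $\gamma_n(p)$ is nonincreasing in $n$ and has a limit $\gamma_\infty(p)$.

We use one standard fact about random orders. The relative order of the first $j$ arrivals is uniform and independent of the ranks of the later arrivals. In particular, the $r_j$ are independent, and $r_j$ is uniform on $\{1,\dots,j\}$.

**Constants.** Define $\tau_p$ and $c_p$ by

$$\int_{\tau_p}^1t^{-p}\,dt=1,\qquad c_p=(\tau_p)^p. \tag{1}$$

Thus $\tau_p=p^{1/(1-p)}$ and $c_p=p^{p/(1-p)}$, with $\tau_1=c_1=1/e$. The integrand in (1) increases with $p$, so $\tau_p$ does too. Therefore $p\tau_p-(1-p)^2$ increases from $-1$ to $1/e$. Its unique zero is $p^*\approx0.594$.

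For $b>1$ and $0\le y\le1$, put

$$g_b(y)=b-1+y(1-\log y),\qquad I(b)=\int_0^1\frac{dy}{g_b(y)}.$$

The function $g_b$ increases from $b-1$ to $b$, and $I$ decreases strictly and continuously from $\infty$ to $0$. Define $\beta$ by $I(\beta)=1$. Then $1/\beta\approx0.745$ is the Hill–Kertz constant [3, 4].

### Previous results

Smith [2] showed that the largest probability of hiring candidate 1 tends to $p^{1/(1-p)}$. Perez-Salazar, Singh and Toriello [1, Theorems 3 and 4] proved the following, which are the best bounds on the robust ratio known to me:

- $\gamma_n(p)\ge\gamma_\infty(p)=c_p$ for $p\ge p^*$, with $c_p$ attained by a threshold rule;
- $\gamma_\infty(p)\ge c_{p^*}\approx0.466$ for $p\le p^*$;
- $\gamma_\infty(p)\ge0.51$ for $p$ close to $0$;
- $\gamma_\infty(p)\le\min\{c_p,1/\beta\}$ for all $p$.

### What is new

The main contribution is a short proof of the following theorem, which contains all four statements.

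**Theorem 1.** *Let $n\ge1$ and $0<p\le1$.*

**(a)** *$\gamma_n(p)\ge c_q$, where $q=\max\{p,p^*\}$. For $p\ge p^*$, this is guaranteed by the rule that skips $\mathrm{Bin}(n,\tau_p)$ candidates and then makes an offer to every record.*

**(b)** *$\gamma_n(p)\ge1-e^{p-1}$. This exceeds $0.51$ for all $p\le0.28$.*

**(c)** *$\gamma_n(p)\le c_p+1/n$.*

**(d)** *$\gamma_\infty(p)\le1/\beta$.*

The proof occupies Sections 2 and 3. It uses no linear programming and quotes no theorem on secretary or prophet problems. The only earlier proof I know is that of [1], and the two compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Passing between continuous time and finite $n$ | An infinite linear program, truncation and hypergeometric estimates | One induction, with no error term |
| The bounds $c_p$ and $c_{p^*}$ | An integral inequality proved in five cases, some numerically, then a second inequality for $p<p^*$ | One use of Jensen's inequality |
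| The bound $0.51$ | Recursive thresholds, a double limit and a numerical search | The integral $\int_p^1e^{p-t}\,dt$ |
| The bound $1/\beta$ | A reduction to prophet inequalities, Chernoff bounds and a modified Hill–Kertz instance | A union bound and a Riemann sum |

The same method settles a conjecture stated in [1, Section 9].

**Theorem 2.** *For all $n$ and $p$, we have $\gamma_n(p)\ge(1-\sqrt p)^2/\beta$. Hence $\lim_{p\to0}\gamma_\infty(p)=1/\beta$.*

This is proved in Section 4. Section 5 recovers the linear-programming statements of [1], including its Theorems 1 and 2. Neither section is needed for Theorem 1.

**Credit for ideas.** Uniform arrival times are a classical device; see Bruss [5]. The geometric offer probabilities in (a) come from [1]. The rule in (b) is an analogue of the fresh-sample rule of Correa, Dütting, Fischer and Schewior [6]. The proof of (c) is Smith's argument with an explicit error term. The proof of (d) works with coverage constraints instead of a hard instance, in the spirit of Jiang, Ma and Zhang [7]. The rule for Theorem 2 imitates the optimal i.i.d. prophet rule [8]; the analogous limit with samples supplied in advance is known [9, 10].

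## 2. The lower bounds

Draw $n$ independent uniform points of $[0,1]$, sort them, and assign them to the arrivals in order. A policy can do this privately. Candidates $1,\dots,n$ then have independent uniform arrival *times*.

A *clock rule* is given by measurable functions $a_s:[0,1]\to[0,1]$ for $s\ge1$. When a candidate of partial rank $s$ arrives at time $t$, the rule makes an offer with probability $a_s(t)$. Its *rate* is

$$\lambda(t)=\frac pt\sum_{s\ge1}a_s(t).$$

**Lemma.** *Let $S:[0,1]\to[0,1]$ be absolutely continuous, with $-S'\ge\lambda S$ almost everywhere. Then, for all $n$ and all $k\le n$,*

$$\mathbb P(H=k)\ \ge\ h_k:=p\int_0^1S(t)\,\mathbb E\big[a_{1+\mathrm{Bin}(k-1,t)}(t)\big]\,dt .$$

*Proof.* Let $Q_m(t)$ be the probability that the rule hires nobody when run on $m$ candidates with independent uniform times in $[0,t]$. We claim that $Q_m\ge S$. This holds for $Q_0=1$.

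For $m\ge1$, the last arrival time $u$ has density $mu^{m-1}/t^m$. Given $u$, the partial rank of the last arrival is uniform on $\{1,\dots,m\}$. Given both, the other $m-1$ times are independent and uniform in $[0,u]$. By induction,

$$
\begin{aligned}
t^mQ_m(t)&=\int_0^t u^{m-1}\Big(m-p\sum_{s\le m}a_s(u)\Big)Q_{m-1}(u)\,du\\
&\ge\int_0^t\big(mu^{m-1}S(u)+u^mS'(u)\big)\,du=t^mS(t).
\end{aligned}
$$

Now condition on the time $t$ of candidate $k$ and on the set of candidates who precede her. Their times are independent and uniform in $[0,t]$, so she is reached with probability at least $S(t)$, whatever the set is. The set determines her partial rank, which given $t$ has law $1+\mathrm{Bin}(k-1,t)$. Averaging proves the lemma. ∎

To obtain robust ratio at least $\gamma$, it now suffices to show that

$$h_k\ge\gamma\,p(1-p)^{k-1}\qquad\text{for all }k\ge1, \tag{2}$$

because summing gives $\mathbb P(H\le k)\ge\gamma\,(1-(1-p)^k)$.

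Both lower bounds use one family of rules. Make no offer before a time $\tau$. Afterwards take $a_s(t)=(1-\theta(t))^{s-1}$, where $0<\theta(t)\le1$ and $0^0=1$. For $t\ge\tau$ the rate is $\lambda(t)=p/(t\theta(t))$. With $S(t)=\exp(-\int_0^t\lambda)$, the binomial theorem gives

$$h_k=p\int_\tau^1S(t)\,\big(1-t\theta(t)\big)^{k-1}dt. \tag{3}$$

**Proof of Theorem 1(a).** Take $\tau=\tau_q$ and the constant $\theta=p/q$. Then $S(t)=(\tau/t)^q=c_q\,t^{-q}$ on $[\tau,1]$.

By (1), $t^{-q}$ is a probability density on $[\tau,1]$. Let $X$ have this density. Since $\tau^{1-q}=q$,

$$\mathbb EX=\frac{1-q\tau}{2-q}\le q .$$

Indeed, the inequality rearranges to $q\tau_q\ge(1-q)^2$, which says exactly that $q\ge p^*$. By (3) and Jensen's inequality,

$$h_k=c_q\,p\,\mathbb E\big[(1-\theta X)^{k-1}\big]\ \ge\ c_q\,p\,(1-\theta q)^{k-1}=c_q\,p\,(1-p)^{k-1}.$$

This is (2). If $p\ge p^*$, then $\theta=1$. The rule therefore skips the $\mathrm{Bin}(n,\tau_p)$ candidates who arrive before time $\tau_p$, and then makes offers exactly to records. ∎

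**Proof of Theorem 1(b).** Take $\tau=p$ and $\theta(t)=p/t$. Then $\lambda=1$ on $[p,1]$, and (3) gives

$$h_k=p(1-p)^{k-1}\int_p^1e^{p-t}\,dt=(1-e^{p-1})\,p(1-p)^{k-1}.$$

This is (2). ∎

## 3. The upper bounds

**Proof of Theorem 1(c).** The robust ratio is at most $\mathbb P(H=1)/p$, so we maximize $\mathbb P(H=1)$.

Let $V_j$ be the best probability of hiring candidate 1 after step $j$, given that nobody has been hired by then. Candidate 1 is the last record and the partial ranks are independent, so $V_j$ does not depend on the history. It is nonincreasing in $j$ because we may pass, and $V_n=0$.

An offer to a non-record cannot help. A record at step $j$ is candidate 1 with probability $j/n$, so making her an offer instead of passing gains $p(j/n-V_j)$. This gain increases with $j$ and is positive at $j=n$. Hence an optimal policy makes offers exactly to the records from some step $m$ on.

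If candidate 1 arrives at step $j\ge m$, this policy reaches her with probability

$$\prod_{i=m}^{j-1}\Big(1-\frac pi\Big)\le\exp\Big(-p\sum_{i=m}^{j-1}\frac1i\Big)\le\Big(\frac mj\Big)^p .$$

Therefore

$$\gamma_n(p)\le\frac1n\sum_{j=m}^n\Big(\frac mj\Big)^p\le\frac1n+f\Big(\frac mn\Big),\qquad\text{where } f(u)=u^p\int_u^1t^{-p}\,dt .$$

The derivative $f'(u)=pu^{p-1}\int_u^1t^{-p}\,dt-1$ is decreasing, and it vanishes at $\tau_p$. So $f\le f(\tau_p)=c_p$. ∎

**Proof of Theorem 1(d).** Fix $b>1/\gamma_\infty(p)$, so that $b>1$. We show that $I(b)\le1$. This gives $b\ge\beta$ for every such $b$, which proves (d).

For all large $n$, some policy has robust ratio at least $1/\big(b(1-(1-p)^n)\big)$. For this policy,

$$1-(1-p)^k\le b\,\mathbb P(H\le k)\qquad\text{for every integer }k\ge0. \tag{4}$$

For $k>n$ this holds because $b\,\mathbb P(H\le n)\ge1$.

Let $w_i$ be the probability of reaching step $i$. Reaching step $i$ is independent of the rank of the $i$-th arrival. So the probability of hiring a top-$k$ candidate at step $i$ is at most $w_i\,pk/n$. For any step $j$, a hire occurs either before step $j$ or at some step $i\ge j$. Hence

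$$\mathbb P(H\le k)\le1-w_j+\frac{pk}{n}\sum_{i=j}^nw_i .$$

Put $z_j=\frac bn\sum_{i=j}^nw_i$ and $z_{n+1}=0$. Combining the last inequality with (4) gives

$$bw_j\le b-1+(1-p)^k+pk\,z_j\qquad(1\le j\le n,\ k\ge0). \tag{5}$$

The case $j=k=1$ shows that $z_1\ge1$. Clearly also $z_1\le b$.

Average (5) over a Poisson variable $k$ with mean $x/p$. This gives

$$bw_j\le b-1+e^{-x}+xz_j\qquad\text{for all }x\ge0.$$

Extend $g_b$ continuously by $g_b(z)=b$ for $z\ge1$. The infimum of the right side over $x\ge0$ is then $g_b(z_j)$; for $0<z_j\le1$ it is attained at $x=-\log z_j$. Since $bw_j=n(z_j-z_{j+1})$, we obtain

$$\sum_{j=1}^n\frac{z_j-z_{j+1}}{g_b(z_j)}\le1 .$$

The left side is a Riemann sum for $1/g_b$ over $[0,z_1]\supseteq[0,1]$, with mesh at most $b/n$. The function $1/g_b$ is positive and uniformly continuous on $[0,b]$. Letting $n\to\infty$ gives $I(b)\le1$. ∎

This completes the proof of Theorem 1.

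**Remark (a deterministic cutoff).** For $p\ge p^*$, replace the cutoff $M\sim\mathrm{Bin}(n,\tau_p)$ by $m=\lceil n\tau_p\rceil$. The outcome changes only if a record arrives between the two cutoffs. Given $M$, this has probability $|M-m|/\max\{M,m\}$, whose mean is $O(n^{-1/2})$. The denominators in the robust ratio are at least $p$. So the rule that skips the first $p^{1/(1-p)}$ fraction of the candidates is also asymptotically optimal.

## 4. The limit as $p\to0$

**Proof of Theorem 2.** We may assume $p<1$. Put $\varepsilon=\sqrt p$ and $g=g_\beta$. Define $y(t)$ on $[\varepsilon,1]$ by

$$t=\varepsilon+(1-\varepsilon)\int_{y(t)}^1\frac{dv}{g(v)} .$$

Since $I(\beta)=1$, the function $y$ decreases from $1$ to $0$. It satisfies $g(y)=-(1-\varepsilon)y'$.

*The rule.* Make no offer before time $\varepsilon$. When a candidate arrives at time $t\in[\varepsilon,1)$, mark each earlier candidate afresh, independently with probability $\varepsilon/t$. Let $J$ be the number of marked candidates better than the current one. Make an offer if and only if $(1-\varepsilon)^J\ge y(t)$. For partial rank $s$ we have $J\sim\mathrm{Bin}(s-1,\varepsilon/t)$, so this is a clock rule.

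*Its rate.* At most $1-\varepsilon^{-1}\log y(t)$ values of $J$ lead to an offer. Each such value $i$ contributes

$$\sum_{s\ge1}\mathbb P\big(\mathrm{Bin}(s-1,\varepsilon/t)=i\big)=\frac t\varepsilon$$

to $\sum_sa_s(t)$, since this sum is the mean waiting time between successive successes in Bernoulli trials. As $p=\varepsilon^2$, we get $\lambda(t)\le\varepsilon-\log y(t)$.

*Applying the Lemma.* Take $S(t)=e^{-\varepsilon t}g(y(t))/\beta$ on $[\varepsilon,1]$, and $S=S(\varepsilon)$ on $[0,\varepsilon]$. This function takes values in $[0,1]$. It is absolutely continuous, being continuous, monotone and $C^1$ on $(\varepsilon,1)$. Since $g'(y)=-\log y$, on $(\varepsilon,1)$ we have

$$-\frac{S'}{S}=\varepsilon-\frac{\log y}{1-\varepsilon}\ge\lambda,\qquad S\ge\frac{(1-\varepsilon)\,g(y)}{\beta}=\frac{(1-\varepsilon)^2}{\beta}\,|y'| .$$

If $s-1\sim\mathrm{Bin}(k-1,t)$, then $J\sim\mathrm{Bin}(k-1,\varepsilon)$, and this law does not depend on $t$. Changing variables from $t$ to $y$ therefore gives

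$$h_k\ge\frac{(1-\varepsilon)^2}{\beta}\,p\int_0^1\mathbb P\big((1-\varepsilon)^J\ge y\big)\,dy
=\frac{(1-\varepsilon)^2}{\beta}\,p\,\mathbb E\big[(1-\varepsilon)^J\big].$$

Finally, $\mathbb E[(1-\varepsilon)^J]=(1-\varepsilon^2)^{k-1}=(1-p)^{k-1}$. This is (2), and the limit follows from Theorem 1(d). ∎

## 5. The linear programs

### The infinite program

In [1], the limiting ratio is also described as the value $L(p)$ of an infinite linear program, and the lower bounds are given by solutions of that program. We check that our results hold in this form too.

The program maximizes $\gamma$ over measurable functions $\alpha(t,s)\ge0$ subject to

$$t\alpha(t,s)\le1-p\int_0^t\sum_{\sigma\ge1}\alpha(u,\sigma)\,du\qquad(0\le t\le1,\ s\ge1), \tag{6}$$

$$\gamma\,\big(1-(1-p)^k\big)\le\sum_{\ell=1}^k\ p\int_0^1\sum_{s\le\ell}\alpha(t,s)\binom{\ell-1}{s-1}t^s(1-t)^{\ell-s}\,dt\qquad(k\ge1). \tag{7}$$

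(The range of $\alpha$ is printed as $[0,1]$ in [1]. The solution given there takes the value $1/\tau_p>1$, so $\alpha\ge0$ is the intended condition.)

Substitute $t\alpha(t,s)=S(t)a_s(t)$. The $\ell$-th summand in (7) becomes exactly $h_\ell$, and the substitution works in both directions.

- If $(a,S)$ satisfies the hypothesis of the Lemma, then $p\sum_s\alpha(t,s)\le-S'(t)$ almost everywhere. So the right side of (6) is at least $S(t)$, and (6) holds.
- If $\alpha$ satisfies (6), let $S(t)$ be the right side of (6) and put $a_s(t)=t\alpha(t,s)/S(t)$, with $0/0=0$. Then $-S'=\lambda S$ almost everywhere, so the Lemma applies.

By the first point and (2), each of our lower bounds holds for $L(p)$. By the second, $L(p)\le\gamma_n(p)$ for every $n$, so $L(p)\le\min\{c_p,1/\beta\}$.

In particular, $L(p)=\gamma_\infty(p)=c_p$ for $p\ge p^*$. An optimal solution is $\alpha(t,1)=c_p\,t^{-1-p}$ for $t\ge\tau_p$, with $\alpha=0$ elsewhere.

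### The finite program

For completeness we derive [1, Theorems 1 and 2], using the direct argument of Buchbinder, Jain and Singh [11].

For any policy, let $x_{j,s}$ be the probability of reaching step $j$, seeing $r_j=s$ and making an offer. Define $y_{j,s}$ in the same way for passing. Reaching step $j$ has probability $w_j$ and is independent of $r_j$, so

$$x_{j,s}+y_{j,s}=\frac{w_j}{j},\qquad w_1=1,\qquad w_{j+1}=\sum_{s\le j}\big(y_{j,s}+(1-p)x_{j,s}\big). \tag{8}$$

Conversely, take any nonnegative solution of (8). Consider the policy that makes an offer at step $j$ and partial rank $s$ with probability $jx_{j,s}/w_j$, where $0/0=0$. By induction on $j$, it reaches step $j$ with probability $w_j$ and realizes the given $x$ and $y$. This is [1, Theorem 1].

Equations (8) give $w_{j+1}=w_j-p\sum_sx_{j,s}$. Eliminating the slack variables $y$ leaves

$$0\le x_{j,s}\le\frac1j\Big(1-p\sum_{i<j}\sum_{\sigma\le i}x_{i,\sigma}\Big). \tag{9}$$

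The ranks of the first $j$ arrivals form a uniform $j$-subset of $\{1,\dots,n\}$, independent of their relative order. When $r_j=s$, the current candidate is the $s$-th smallest element of this subset. Therefore

$$\mathbb P(H\le k)=p\sum_{j=1}^n\sum_{s=1}^jx_{j,s}\sum_{\ell=s}^k\frac{\binom{\ell-1}{s-1}\binom{n-\ell}{j-s}}{\binom nj}. \tag{10}$$

So $\gamma_n(p)$ is the largest $\gamma$ for which some $x$ satisfying (9) makes (10) at least $\gamma\,(1-(1-p)^k)$ for all $k\le n$. The policy built above from an optimal $x$ attains this value. This is [1, Theorem 2].
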